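# A short proof of the free entropy bounds along Wasserstein geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jekel proved lower bounds for 1-bounded entropy, free entropy dimension and free entropy along Wasserstein geodesics of types. We deduce all three from one fact: every microstate space at time $t$ receives a map, from a microstate space at time $0$, that multiplies distances by at least $1-t$. The map is obtained by maximizing a linear function over a compact set. The proof needs no Monge–Kantorovich duality, definable functions or random matrix models.

## 1. Setting and statement

Fix an ultrafilter $\mathcal U$ on $\mathbb N$. Let $\mathcal Q=\prod_{n\to\mathcal U}\mathbb M_n$ be the tracial ultraproduct of the matrix algebras with their normalized traces. For $m$-tuples in a tracial von Neumann algebra $(M,\tau)$, write

$$\langle a,b\rangle=\operatorname{Re}\sum_{j=1}^m\tau(a_j^*b_j),\qquad \|a\|=\langle a,a\rangle^{1/2}.$$

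**Types.** *Formulas* are built from the expressions $\operatorname{Re}\tau(p)$, with $p$ a noncommutative $*$-polynomial, by applying continuous functions $\mathbb R^k\to\mathbb R$ and taking suprema and infima over operator-norm balls. The *type* $\operatorname{tp}(a)$ is the list of values of all formulas at $a$. Types carry the topology of pointwise convergence.

**Optimal couplings.** The distance $d_W(\mu,\nu)$ is the infimum of $\|a-v\|$ over tuples of types $\mu,\nu$ in a common algebra. Types record the values of formulas without free variables, so for types realized in $\mathcal Q$ this algebra automatically has the same theory as $\mathcal Q$.

A pair $x,y\in\mathcal Q^m$ is an *optimal coupling* if $\|x-y\|=d_W(\operatorname{tp}(x),\operatorname{tp}(y))$. Equivalently,

$$\langle a,v\rangle\le\langle x,y\rangle\quad\text{whenever }\operatorname{tp}(a)=\operatorname{tp}(x)\text{ and }\operatorname{tp}(v)=\operatorname{tp}(y).\tag{O}$$

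Fix such a pair and put $x_t=(1-t)x+ty$. Fix $R$ larger than the operator norms of the entries of $x$ and $y$. From now on, tuples lie in tracial factors and their entries have operator norm at most $R$. Let $D_n\subset\mathbb M_n^m$ be the compact convex set of such matrix $m$-tuples.

**Microstates.** A *test for* a tuple $z$ is a nonnegative formula $\varphi$ with $\varphi(z)=0$. Sums and positive multiples of tests are tests. For any formulas $\theta_1,\dots,\theta_k$ and any $\varepsilon>0$, the formula $\max_i|\theta_i-\theta_i(z)|/\varepsilon$ is a test. Hence:

- all tests for $z$ vanish at $a$ if and only if $\operatorname{tp}(a)=\operatorname{tp}(z)$;
- the sets $\{\varphi<1\}$ form a neighbourhood base at $\operatorname{tp}(z)$.

For an $m$-tuple $z$, the corresponding microstate spaces are

$$\Gamma_n(\varphi)=\{A\in D_n:\varphi(A)<1\}.$$

**Entropies.** Let $\operatorname{vol}$ be Lebesgue measure on the Euclidean space $(\mathbb M_n^m,\|\cdot\|)$, which has real dimension $2mn^2$. Let $K_\varepsilon(\Omega)$ be the least number of open $\varepsilon$-balls covering $\Omega$. Define $K^{\rm orb}_\varepsilon(\Omega)$ likewise for the pseudometric

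$$d_{\rm orb}(A,A')=\min_{U\text{ unitary}}\|A-UA'U^*\|.$$

With $\varphi$ ranging over the tests for $z$, and $\log0=-\infty$, set

$$\begin{aligned}
\operatorname{Ent}(z)&=\sup_{\varepsilon>0}\ \inf_\varphi\ \lim_{n\to\mathcal U}\frac1{n^2}\log K^{\rm orb}_\varepsilon(\Gamma_n(\varphi)),\\
\delta(z)&=\limsup_{\varepsilon\to0}\ \frac1{\log(1/\varepsilon)}\ \inf_\varphi\ \lim_{n\to\mathcal U}\frac1{n^2}\log K_\varepsilon(\Gamma_n(\varphi)),\\
\chi(z)&=\inf_\varphi\ \lim_{n\to\mathcal U}\Big[\frac1{n^2}\log\operatorname{vol}\Gamma_n(\varphi)+2m\log n\Big].
\end{aligned}$$

These are the quantities $\operatorname{Ent}^{\mathcal U}_{\rm full}$, $\delta^{\mathcal U}_{\rm full}$ and $\chi^{\mathcal U}_{\rm full}$ of $\operatorname{tp}(z)$ defined in [J1, §4.1]. They are the versions for types of the invariants of Voiculescu, Jung and Hayes [V1, Ju, H]. They do not depend on $R$, and our argument works for each fixed $R$.

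**Theorem 1** (Jekel [J1, Theorem 1.1]). *For every optimal coupling $(x,y)$ and every $0<t<1$:*

1. $\operatorname{Ent}(x_t)\ge\max\{\operatorname{Ent}(x),\operatorname{Ent}(y)\}$;
2. $\delta(x_t)\ge\max\{\delta(x),\delta(y)\}$;
3. $\chi(x_t)\ge\max\{\chi(x)+2m\log(1-t),\ \chi(y)+2m\log t\}$.

Part 3 is trivial at $t=0,1$. Its printed statement in [J1] has the type of $x$ in both terms. That is a misprint, and the inequality proved there is the one above.

## 2. Earlier work and what is new

Jekel's proof starts from Monge–Kantorovich duality for types [J2], which followed the duality for laws in [GJNS]. It shows that certain inf-convolutions and Legendre transforms of the dual potentials are definable, and that their gradients are Lipschitz definable functions [J1, §§2.2, 3.3; J2, §5].

The three parts then need separate arguments. Part 1 uses monotonicity of $\operatorname{Ent}$ under definable functions [J3]. Part 2 uses a Lipschitz pushforward lemma. Part 3 describes $\chi$ through random matrix models, lifts the coupling to such models by measurable selection, and applies classical optimal transport and a nonsmooth change of variables [J1, Lemmas 4.9, 4.10].

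Jekel later proved geodesic concavity for a different quantity, chronological entropy [J4]. That work treats the endpoints by the same duality and lifting method. I know of no other proof of Theorem 1.

The new contribution is a direct proof of the following statement, which replaces all the steps above.

**Theorem 2.** *Let $(x,y)$ be an optimal coupling, let $0<t<1$, and let $\varphi$ be a test for $x_t$. There is a test $\psi$ for $x$ such that, for every $n$, some map $F:\Gamma_n(\psi)\to\Gamma_n(\varphi)$ satisfies*

$$\|F(A)-UF(A')U^*\|\ \ge\ (1-t)\,\|A-UA'U^*\|\tag{E}$$

*for all $A,A'\in\Gamma_n(\psi)$ and all unitaries $U\in\mathbb M_n$.*

The proofs of Theorems 1 and 2 use only three standard facts.

**(F1)** Formulas are $\|\cdot\|$-continuous on operator-norm balls and invariant under simultaneous unitary conjugation. Both follow by induction on the formula; see [BBHU, §3].

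**(F2)** For each $k$, the space of types of $k$-tuples bounded by $R$ in tracial factors is compact. Indeed, an ultraproduct of tracial factors is a tracial factor, and by Łoś's theorem it realizes the ultralimit of the given types [BBHU, §5; FHS].

**(F3)** An $L$-Lipschitz map from any subset of $\mathbb R^N$ into $\mathbb R^N$ multiplies outer Lebesgue measure by at most $L^N$. This holds because outer Lebesgue measure is $N$-dimensional Hausdorff measure [EG, Chapter 2].

Several ideas have precedents. Jekel's lifting lemma also selects matrices by maximization, with an objective built from a dual potential. That adding a monotone map to the identity cannot decrease distances goes back to Minty [Mi], and it underlies McCann's displacement interpolation [Mc]. Step 1 below is a form of the classical fact that an optimal transport stopped before its endpoint is unique [Vi, Chapter 7].

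## 3. Proof of Theorem 2

The idea is to move each microstate $A$ of $x$ towards the microstate of $y$ that has the largest inner product with $A$. Optimal couplings need not be unique, so this could follow the wrong geodesic. To prevent that, we aim at $x_s$, with $s$ slightly less than $1$.

Since $\varphi(x_t)=0$, (F1) gives $s\in(0,1)$ with $\varphi(x_{st})<1$. Put

$$c=\langle x,x_s\rangle=(1-s)\|x\|^2+s\langle x,y\rangle .$$

For $m$-tuples $a,u,v$ in a common tracial factor, we abbreviate $b=(1-s)u+sv$.

**Step 1: an exact statement.** *If $\operatorname{tp}(a)=\operatorname{tp}(x)$, $\operatorname{tp}(u,v)=\operatorname{tp}(x,y)$ and $\langle a,b\rangle\ge c$, then $\varphi((1-t)a+tb)<1$.*

Since $\|a\|=\|u\|=\|x\|$, we have $\langle a,u\rangle=\|x\|^2-\frac12\|a-u\|^2$. By (O), we have $\langle a,v\rangle\le\langle x,y\rangle$. Therefore

$$c\ \le\ \langle a,b\rangle=(1-s)\langle a,u\rangle+s\langle a,v\rangle\ \le\ c-\frac{1-s}{2}\|a-u\|^2 .$$

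So $a=u$. Then $(1-t)a+tb=(1-st)u+st\,v$ has the type of $x_{st}$, and the claim follows.

**Step 2: compactness.** Consider the nonnegative formulas

$$\sigma(a,u,v)=\alpha(a)+\eta(u,v)+L\max\{0,\ c-\langle a,b\rangle\},\tag{1}$$

where $\alpha$ is a test for $x$, $\eta$ is a test for $(x,y)$, and $L>0$. This family is closed under sums and positive multiples. Its common zeros are exactly the triples satisfying the hypotheses of Step 1.

Let $Z$ be the set of types of triples $(a,u,v)$ with $\varphi((1-t)a+tb)\ge1$. It is closed, hence compact by (F2). By Step 1, at each point of $Z$ some $\sigma$ is positive, and after rescaling it exceeds $2$. So the open sets $\{\sigma>2\}$ cover $Z$. Adding the formulas of a finite subcover gives a single $\sigma$ of the form (1) such that

$$\sigma(a,u,v)\le2\quad\Longrightarrow\quad\varphi((1-t)a+tb)<1.\tag{2}$$

(If $Z$ is empty, any $\sigma$ will do.) This implication holds in every tracial factor, in particular in every $\mathbb M_n$. Fix this $\sigma$ and its $\alpha,\eta,L$.

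**Step 3: the map.** Define

$$\psi(a)=\inf_{u,v}\sigma(a,u,v),$$

where the entries of $u,v$ range over the operator-norm ball of radius $R$. This is a nonnegative formula. It is a test for $x$ because $\sigma(x,x,y)=0$.

By (F1), the set

$$\mathcal B_n=\{(1-s)X+sY:\ X,Y\in D_n,\ \eta(X,Y)\le1\}\subset D_n$$

is compact and invariant under unitary conjugation.

Let $A\in\Gamma_n(\psi)$. There are $X_0,Y_0\in D_n$ with $\sigma(A,X_0,Y_0)<1$. In particular $(1-s)X_0+sY_0\in\mathcal B_n$, so $\mathcal B_n$ is nonempty. Choose any maximizer $B(A)$ of $\langle A,\cdot\,\rangle$ on $\mathcal B_n$, and put

$$F(A)=(1-t)A+tB(A)\in D_n .$$

Write $B(A)=(1-s)X+sY$ with $X,Y\in D_n$ and $\eta(X,Y)\le1$. When we replace $(X_0,Y_0)$ by $(X,Y)$ in (1), the first term is unchanged, the second is at most $1$, and the third does not increase. Thus $\sigma(A,X,Y)<2$. By (2), $F(A)\in\Gamma_n(\varphi)$.

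**Step 4: the distance bound.** Given $A,A',U$, put

$$B=B(A),\qquad \tilde A=UA'U^*,\qquad \tilde B=UB(A')U^*.$$

By invariance of $\mathcal B_n$, the point $\tilde B$ maximizes $\langle\tilde A,\cdot\,\rangle$ on $\mathcal B_n$. Hence $\langle A,B-\tilde B\rangle\ge0$ and $\langle\tilde A,\tilde B-B\rangle\ge0$. Adding these gives $\langle A-\tilde A,B-\tilde B\rangle\ge0$. Expanding the square, we obtain

$$\|F(A)-UF(A')U^*\|^2=\|(1-t)(A-\tilde A)+t(B-\tilde B)\|^2\ge(1-t)^2\|A-\tilde A\|^2 .$$

This is (E). ∎

## 4. Proof of Theorem 1

Exchanging $x$ with $y$ and $t$ with $1-t$ preserves the hypotheses, so it suffices to compare $x_t$ with $x$. Let $\varphi$ be any test for $x_t$, and take $\psi$ and $F$ from Theorem 2.

**Parts 1 and 2.** Let $d$ be either the Euclidean distance or $d_{\rm orb}$. Taking $U=1$ in (E), or minimizing over $U$, gives

$$d(F(A),F(A'))\ge(1-t)\,d(A,A').$$

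Put $\kappa=2/(1-t)$. Given a cover of $\Gamma_n(\varphi)$ by $\varepsilon$-balls, choose one point in each nonempty preimage of a ball under $F$. Every point of that preimage is at distance less than $\kappa\varepsilon$ from the chosen point. Hence

$$K^{\rm orb}_{\kappa\varepsilon}(\Gamma_n(\psi))\le K^{\rm orb}_\varepsilon(\Gamma_n(\varphi)),\qquad K_{\kappa\varepsilon}(\Gamma_n(\psi))\le K_\varepsilon(\Gamma_n(\varphi)).$$

Apply $\lim_{n\to\mathcal U}n^{-2}\log$ to both inequalities. Bound each left side below by the infimum over all tests for $x$, and then take the infimum over $\varphi$.

In the first inequality, the supremum over $\varepsilon$ gives $\operatorname{Ent}(x)\le\operatorname{Ent}(x_t)$. In the second, divide by $\log(1/\varepsilon)$ and take the upper limit as $\varepsilon\to0$. Since $\log(1/(\kappa\varepsilon))/\log(1/\varepsilon)\to1$, this gives $\delta(x)\le\delta(x_t)$.

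**Part 3.** By (E) with $U=1$, the map $F$ is injective. Its inverse is a $(1-t)^{-1}$-Lipschitz map from a subset of $\Gamma_n(\varphi)$ onto $\Gamma_n(\psi)$. By (F3), which requires no measurability of $F$ or its image,

$$\operatorname{vol}\Gamma_n(\varphi)\ge(1-t)^{2mn^2}\operatorname{vol}\Gamma_n(\psi).\tag{3}$$

Therefore

$$\lim_{n\to\mathcal U}\Big[\frac1{n^2}\log\operatorname{vol}\Gamma_n(\varphi)+2m\log n\Big]\ge\chi(x)+2m\log(1-t).$$

Taking the infimum over $\varphi$ completes the proof. ∎

## 5. Two by-products

The first is Jekel's modulus of continuity along the geodesic [J1, Proposition 1.2], which also needs no change of variables.

**Corollary 3.** *For $0\le r<t\le1$,*

$$\chi(x_t)\ge\chi(x_r)+2m\log\frac{1-t}{1-r},\qquad \chi(x_r)\ge\chi(x_t)+2m\log\frac rt .$$

*Proof.* The triangle inequality for $d_W$ [BBHU, §8] gives

$$d_W(\operatorname{tp}(x_r),\operatorname{tp}(y))\ge\|x-y\|-\|x-x_r\|=\|x_r-y\|.$$

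So $(x_r,y)$ is an optimal coupling. Since $x_t=\frac{1-t}{1-r}x_r+\frac{t-r}{1-r}y$, the first inequality follows from Theorem 1(3). The second follows by symmetry. ∎

Second, [J1, §1.2] raises the possibility of an analogue for entropy in the presence. Our construction introduces only one block of infima, so it gives such a bound for ordinary noncommutative laws. I have not seen this bound elsewhere.

The *law* of a tuple is the list of values of its quantifier-free formulas. Define $\chi_{\rm law}(z)$ like $\chi(z)$, using only quantifier-free tests. Define $\chi_{\rm law}(x:y)$ in the same way from the sets

$$P_n(\rho)=\{A\in D_n:\ \rho(A,Y)<1\text{ for some }Y\in D_n\},$$

where $\rho$ ranges over the quantifier-free tests for $(x,y)$. These are the ultrafilter versions of Voiculescu's free entropy and his free entropy in the presence [V1, V2].

**Theorem 4.** *Let $x,y$ be $m$-tuples in a tracial von Neumann algebra that are optimally coupled in the sense of Biane and Voiculescu [BV]. That is, (O) holds with laws in place of types, in all tracial von Neumann algebras. Then, for $0<t<1$,*

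$$\chi_{\rm law}(x_t)\ge\chi_{\rm law}(x:y)+2m\log(1-t).$$

*Proof.* Let $\varphi$ be a quantifier-free test for $x_t$. The space of laws of $3m$-tuples bounded by $R$ is compact. Steps 1 and 2 therefore apply with laws, quantifier-free tests and arbitrary tracial von Neumann algebras. They give a quantifier-free $\sigma$ of the form (1) satisfying (2). Steps 3 and 4 are unchanged, so (3) holds for $\psi=\inf_{u,v}\sigma$.

Now $\rho(a,v)=\sigma(a,a,v)$ is a quantifier-free test for $(x,y)$, and $P_n(\rho)\subset\Gamma_n(\psi)$. Hence

$$\operatorname{vol}\Gamma_n(\varphi)\ge(1-t)^{2mn^2}\operatorname{vol}P_n(\rho)$$

for every $n$, and we conclude as in Section 4. ∎

Because the last inequality holds for every $n$, Theorem 4 also holds with Voiculescu's original $\limsup_{n\to\infty}$ in place of the ultralimit.
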